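# On the Capacity of Orbital Codes: An Answer to a Question of Ahlswede

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code is 1-orbital if it consists of the rearrangements of a single word by a group of coordinate permutations. In 1987, Ahlswede asked whether such codes achieve the capacity of a discrete memoryless channel and, if not, how many orbits are needed. This paper shows that they fall strictly short on every channel of positive capacity that has an output symbol reachable from all inputs. This class contains all noisy binary-input channels and all channels with positive transition probabilities. If the common output has probability at least $\alpha$, the rate of reliable 1-orbital codes is at most $4\ln(1/\alpha)+12$ nats, however large the alphabets are. On the same class of channels, the number of orbits needed to reach capacity grows exponentially, with an exponent strictly between zero and the capacity.

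**Index Terms:** Channel capacity, orbital codes, permutation groups, linear codes, sphere packing.

## I. Introduction

Linear codes achieve the capacity of the binary symmetric channel [1], but group codes do not achieve the capacity of general channels [2]. One reason is that a group structure on the input alphabet forces uniformly distributed symbols. A group acting on the *coordinates* has no such defect, since it preserves the composition of a word. Ahlswede and Dueck [3] showed that capacity-achieving codes can be generated from one word by products of a few permutations. These products need not form a group.

In his contribution to the problem collection of Cover and Gopinath, Ahlswede [4] asked whether a group would do. He called a code *$m$-orbital* if it is a union of $m$ orbits of a subgroup of the symmetric group. His first question was whether 1-orbital codes achieve capacity, and he expected a negative answer. His second was how fast $m$ must grow. To our knowledge, both questions have remained open.

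The closest earlier work concerns the minimum distance of permutation groups. Kempe, Pyber and Shalev [5] proved that a subgroup of $S_n$ whose nonidentity elements each move at least $\log_2 n$ points has order at most $2^{10n}$. This does not decide Ahlswede's question. The group of a reliable code may contain elements of small support, and ten bits per symbol is far above the capacity of a binary-input channel. The same paper points out two examples that we will use: linear codes acting by swaps on pairs of coordinates, and symmetric groups permuting blocks. Decoding the second example is the bee-identification problem [6], [7]. We also note that the results deriving capacity from symmetry, such as [8], use transitivity on the coordinates, whereas the question here concerns transitivity on the codewords.

In this paper, we answer the first question in the negative. Theorem 1 establishes a strict gap to capacity for every channel of positive capacity with a common output, including the binary symmetric channel. Theorem 2 shows that the gap can be arbitrarily large. Theorem 3 gives lower bounds, and Theorem 4 shows that the exponent in the second question lies strictly between its trivial limits. We do not determine the best 1-orbital rate, or that exponent, exactly.

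The converse rests on two obstructions. A solvable group preserves so many statistics of a word that the channel output cannot resemble the capacity-achieving i.i.d. distribution, as the output of a good code must [9]. A group with large alternating factors contains elements that rearrange only a few blocks, and the decoder then fails on the blocks with the worst noise. For the second obstruction, we adapt the change of measure behind the sphere-packing bound [10] and the classical commutator method of Jordan and Bochert (see [11]).

Logarithms are natural, and $[n]=\{1,\dots,n\}$. We write $\mathsf H$ for entropy, keeping $H$ for groups. For $G\le S_n$ and a word $x$, the set $Gx$ is the orbit of $x$. Orbits of $G$ on $[n]$ are called *coordinate orbits*. For a $G$-invariant set $\Omega\subseteq[n]$, the restrictions of $x$ and $G$ to $\Omega$ are $x_\Omega$ and $G^\Omega$. A permutation is *supported on* a set if it fixes every point outside that set.

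## II. Problem Statement

Consider a discrete memoryless channel $W(y|a)$ with finite alphabets $\mathcal X,\mathcal Y$, capacity $C$ and zero-error capacity $C_0$. We write $W_a=W(\cdot|a)$, and $W^s$ for $s$ independent uses. For a code $\mathcal C\subseteq\mathcal X^n$, let $P_e(\mathcal C)$ be the least average probability of decoding error.

**Definition 1.** The *orbital capacity* $C_{\rm orb}$ is the supremum of the rates $R$ for which there are lengths $n\to\infty$, groups $G_n\le S_n$ and words $x_n\in\mathcal X^n$ with
$$P_e(G_nx_n)\to0,\qquad \liminf\tfrac1n\ln|G_nx_n|\ge R .$$

**Definition 2.** The *orbit exponent* $\mu$ is the infimum of $\limsup\frac1n\ln m_n$ over all sequences of $m_n$-orbital codes whose rates tend to $C$ and whose error probabilities tend to zero.

Clearly $C_{\rm orb}\le C$ and $0\le\mu\le C$. We say that $W$ has a *common output of probability $\alpha>0$* if some $*\in\mathcal Y$ satisfies $W(*|a)\ge\alpha$ for all $a\in\mathcal X$. If $C>0$, then $\alpha<1$.

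## III. Main Results

### A. Converse Bounds

**Theorem 1 (Gap to Capacity).** *If $W$ has a common output and $C>0$, then $C_{\rm orb}<C$.*

**Theorem 2 (Alphabet-Free Bound).** *If $W$ has a common output of probability $\alpha$, then*
$$C_{\rm orb}\le 4\ln(1/\alpha)+12 .$$

Both theorems are proved in Section VII.

### B. Achievability and the Number of Orbits

Let $E(R)$ be the supremum of the numbers $E$ such that, for all large $b$, some code of length $b$ has at least $e^{bR}$ words and maximal error probability at most $e^{-bE}$. For $a,b\in\mathcal X$, let $C_{ab}$ be the capacity of $W^2$ restricted to the two inputs $(a,b)$ and $(b,a)$.

**Theorem 3 (Orbital Codes).** *For every channel,*
$$C_{\rm orb}\ge\sup\{R:E(R)>R\}\qquad\text{and}\qquad C_{\rm orb}\ge\tfrac12\max_{a,b}C_{ab}.$$
*In particular, $C_{\rm orb}\ge C_0$, and $C_{\rm orb}>0$ whenever $C>0$.*

**Theorem 4 (Number of Orbits).** *Let $X_1,X_2$ be independent with a capacity-achieving distribution, and let $U$ be the unordered pair $\{X_1,X_2\}$. Then*
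$$C-C_{\rm orb}\le\mu\le C-\tfrac12I(X_1,X_2;Y_1,Y_2\,|\,U).$$
*If $W$ has a common output and $C>0$, then $0<\mu<C$.*

The proofs are given in Section VIII. A binary-input channel without a common output is noiseless, so we obtain a complete answer for binary inputs.

**Corollary 1.** *On a binary-input channel, 1-orbital codes achieve capacity if and only if $C=0$ or $C=\ln2$.*

**Example 1.** On the binary symmetric channel with crossover probability $0<p<1/2$, Theorems 1 and 3 give
$$0<C-C_{\rm orb}\le\tfrac12\big(\ln2-h(2p(1-p))\big),$$
where $h$ is the binary entropy function. As $p\to1/2$, the right side has order $(1-2p)^4$, while $C$ has order $(1-2p)^2$. Thus the gap is positive but can be a vanishing fraction of the capacity.

**Example 2.** The $q$-ary erasure channel with erasure probability $\alpha$ has $C=(1-\alpha)\ln q$. The random coding bound [12] gives $E(R)\ge-\ln(\alpha+(1-\alpha)/q)-R$. Hence, for all $q\ge1/\alpha$,
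$$\tfrac12\ln\tfrac1{2\alpha}\le C_{\rm orb}\le4\ln\tfrac1\alpha+12 .$$
Theorem 2 therefore has the right order as $\alpha\to0$. For fixed $\alpha$, we have $C_{\rm orb}/C\to0$ and $\mu/C\to1$ as $q\to\infty$.

## IV. Passing to Subgroups

### A. High-Level Overview

Section V shows that orbits of solvable groups have mutual information bounded away from capacity. It then suffices to replace the group of a capacity-achieving code by a solvable subgroup without losing rate. Large alternating factors are the obstacle. Section VI shows that such a factor either carries little rate or causes a loss of its own. Removing these factors twice leaves very small coordinate orbits, and for those a Frattini argument produces the solvable subgroup.

We use three results from group theory.

- **(G1)** A solvable subgroup of $S_n$ has order at most $24^{(n-1)/3}$ [13].
- **(G2)** A primitive subgroup of $S_d$ that does not contain $A_d$ has order less than $50\,d^{\sqrt d}$ [14].
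- **(G3)** If finitely many homomorphisms from a group onto nonabelian simple groups have distinct kernels, then their product is onto. For $d\ge7$, every automorphism of $A_d$ is conjugation by an element of $S_d$ (see [5], [11]).

### B. Two Basic Inequalities

**Lemma 1.** *Let $G\le S_n$ and $x\in\mathcal X^n$.*

*(a) If $H\le G$, then $|Hx|\ge|Gx|/[G:H]$ and $P_e(Hx)\le P_e(Gx)$.*

*(b) If $\Omega_1,\dots,\Omega_t$ are disjoint $G$-invariant sets, then*
$$(1-P_e(Gx))\ln|Gx|\le\ln2+\sum_i\ln|Gx_{\Omega_i}|+\Big(n-\sum_i|\Omega_i|\Big)C .$$

*Proof.* The set $Gx$ is a union of $[G:H]$ sets $gHx$. Transmit $gx$ for a uniform $g\in G$, and reveal the coset $gH$. The decoder then faces a permuted copy of $Hx$, which proves (a). Part (b) follows from Fano's inequality and the subadditivity of mutual information over a product channel. ∎

## V. Solvable Groups

Throughout this section, $C>0$. No common output is needed.

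**Lemma 2 (Loss on One Cell).** *There are $c_0>0$ and integers $J,r\ge2$ with the following properties. Let $\Gamma\le S_s$, let $X$ be uniform on an orbit $\Gamma u\subseteq\mathcal X^s$, and let $Y$ be the channel output.*

*(a) $I(X;Y)\le sC-c_0$.*

*(b) Suppose that $\Gamma$ preserves $J$ partitions of $[s]$, each refining the next, with cells of sizes $s_1,\dots,s_J$, respectively. If $s_1,\ s_2/s_1,\dots,s_J/s_{J-1},\ s/s_J$ are all at least $r$, then $I(X;Y)\le sC-3$.*

The proof is given in Appendix A. The point of (b) is that the loss exceeds the cost, under (G1), of revealing how the cells are permuted.

**Lemma 3.** *There is $c>0$, depending only on $W$, such that $I(X;Y)\le n(C-c)$ whenever $X$ is uniform on an orbit of a solvable group $G\le S_n$.*

*Proof.* By subadditivity over the coordinate orbits, we may assume that $G$ is transitive. Choose a maximal chain of $G$-invariant partitions, with cell sizes $1=s_0<s_1<\dots<s_h=n$. The stabilizer of a cell at level $j+1$ acts primitively on its subcells at level $j$.

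Let $G_j$ be the normal subgroup fixing every cell at level $j$. By (G1),
$$\ln[G:G_j]\le2n/s_j.\tag{1}$$
Write $X=gx$ with $g$ uniform, and let $T=gG_j$. Given $T$, the restriction of $X$ to a cell $B$ at level $j$ is uniform on an orbit of $G_j^B$. This group preserves all the finer partitions. Moreover,
$$I(X;Y)\le\ln[G:G_j]+\sum_BI(X_B;Y_B\,|\,T).\tag{2}$$

Choose $d^*\ge5$ such that $(2+\ln50+\sqrt d\ln d)/d\le c_0/2$ for all $d\ge d^*$, and put $s^*=(rd^*)^{J+1}$. Let $j$ be the first level at which one of the following cases occurs. Note that $s_j\le d^*s^*$.

1. *$j=h$.* Lemma 2(a) gives $I(X;Y)\le nC-c_0$, and $n=s_j$.
2. *$d=s_{j+1}/s_j\ge d^*$.* The primitive groups at this level are solvable, so they do not contain $A_d$. By (G2) and (1) at level $j+1$, we get $\ln[G:G_j]\le(n/s_j)c_0/2$. Then (2) and Lemma 2(a) give $I(X;Y)\le nC-(n/s_j)c_0/2$.
3. *$s_j\ge s^*$.* All earlier ratios are less than $d^*$. We can therefore pick $J$ lower levels greedily, each with cells between $r$ and $rd^*$ times as large as the preceding ones. They satisfy the hypothesis of Lemma 2(b). Then (1) and (2) give $I(X;Y)\le nC-n/s_j$.

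The lemma follows with $c=\min\{c_0/2,1\}/(d^*s^*)$. ∎

## VI. Alternating Factors

Throughout this section, $C>0$ and $W$ has a common output $*$ of probability $\alpha$.

**Definition 3.** A *$(d,\beta)$-strip* of $H\le S_n$ is an $H$-invariant set $\Omega$, partitioned into $d$ blocks of size $\beta$, such that $H$ permutes the blocks and every 3-cycle of blocks is induced by an element of $H$ supported on those three blocks.

### A. Finding Strips

**Lemma 4 (Decomposition).** *Let $N$ be sufficiently large and $\lambda=\ln N$. If the coordinate orbits of $G\le S_n$ have size at most $N$, then there are a subgroup $H$ with $\ln[G:H]\le3n/\lambda$ and disjoint strips of $H$, each with at least $\lambda^8$ blocks, such that:*

*(a) outside the strips, the coordinate orbits of $H$ have size at most $4\lambda^{10}$;*

*(b) the subgroup fixing every block of a strip has coordinate orbits of size at most $\lambda^2$ on that strip.*

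The proof is given in Appendix B.

### B. A Sphere-Packing Bound for Strips

Let $C(V)$ denote the capacity of a channel $V$.

**Lemma 5.** *For each $\theta\in(0,1]$ there are $d_0$ and $\epsilon_0>0$ such that the following holds. Let $\Omega$ be a $(d,\beta)$-strip of $H$ with $d\ge d_0$ and $\beta\le d$, and suppose that $P_e(Hx)\le\epsilon_0$. Let $V$ be a channel from $\mathcal X^\beta$ to $\mathcal Y^\beta$ with $W^\beta\ge qV$ entrywise, where $\frac12d^{-1/2}\le q\le1$. Put*
$$m=\Big\lfloor\frac{q(d-2)}2\Big\rfloor,\qquad k=\min\{d,|\mathcal X|^\beta\},\qquad\psi=q+\frac1m\ln\binom{k+m}m .$$
*Then*
$$\frac1d\ln|Hx_\Omega|\le C(V)+\psi+\theta\beta.\tag{3}$$

*Proof.* Let the blocks be $B_1,\dots,B_d$ and put $B_0=B_1\cup B_2$. Note that $m\to\infty$ as $d\to\infty$, uniformly in $q$.

**Step 1: Local subgroups.** Let $H'$ be the pointwise stabilizer of $B_0$. It has index at most $(d\beta)^{2\beta}$ and is transitive on the blocks $B_3,\dots,B_d$. Identify each of these blocks with $B_3$ through an element of $H'$. Let $K$ be the group induced on $B_3$ by its setwise stabilizer in $H'$. Then $H'$ acts on $B_3\cup\dots\cup B_d$ as a subgroup of the wreath product $K\wr S_{d-2}$.

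Given $i\ge3$ and $\kappa\in K$, choose $h\in H'$ that preserves $B_i$ and induces $\kappa$ on it. Let $h_1$ agree with $h$ on $B_i$ and be the identity elsewhere. Choose $\sigma\in H$ supported on $B_1\cup B_2\cup B_i$ that cycles these three blocks. Since $hh_1^{-1}$ and $\sigma$ have disjoint supports,
$$h\sigma h^{-1}\sigma^{-1}=h_1\cdot\sigma h_1^{-1}\sigma^{-1}.$$
This element of $H$ is supported on $B_i\cup B_0$ and induces $\kappa$ on $B_i$.

For $\Delta\subseteq\{3,\dots,d\}$, let $B_\Delta=\bigcup_{i\in\Delta}B_i$. Let $H_\Delta$ consist of the elements of $H$ that are supported on $B_0\cup B_\Delta$ and preserve $B_\Delta$. It contains the commutators above for $i\in\Delta$, as well as the local 3-cycles of blocks in $\Delta$, which lie in $H'$. Hence the group that it induces on $B_\Delta$ contains $K\wr A_\Delta$.

**Step 2: Counting.** Fix $z\in Hx$. For $i\ge3$, call the $K$-orbit of $z_{B_i}$ the *label* of block $i$. Let $\pi$ be the empirical distribution of the $d-2$ labels, which take at most $k$ values. Define
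$$\eta(z)=\mathsf H(\pi)+\frac1{d-2}\sum_{i\ge3}\ln|Kz_{B_i}| .$$
The orbit of $z_\Omega$ under $K\wr S_{d-2}$ has size at most $e^{(d-2)\eta(z)}$. Therefore
$$\ln|Hx_\Omega|\le2\beta\ln(d\beta)+d\,\eta(z).\tag{4}$$

Now draw $m$ distinct blocks uniformly at random, in order, and let $\Delta$ be the set of their indices. A label sequence $(u_1,\dots,u_m)$ has probability at most
$$(1-q/2)^{-m}\prod_j\pi(u_j)\le e^{qm}\prod_j\pi(u_j).$$
Each label has marginal distribution $\pi$, so the sequence has entropy at least $m(\mathsf H(\pi)-q)$. It has at most $\binom{k+m}m$ possible types, and it is uniform given its type. Thus the expected logarithm of the number of its rearrangements is at least $m(\mathsf H(\pi)-\psi)$. Since $K\wr A_\Delta$ has index two in $K\wr S_\Delta$, Step 1 gives
$$\mathsf E_\Delta\ln|H_\Delta z|\ge m(\eta(z)-\psi)-\ln2.\tag{5}$$

**Step 3: A genie-aided decoder.** Suppose that (3) fails. For large $d$, (4) gives $\eta(z)\ge C(V)+\psi+\theta\beta/2$ for every $z\in Hx$.

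Let $X$ be uniform on $Hx$, and write $W^\beta=qV+(1-q)V'$ for a channel $V'$. We may realize the channel by marking each block $B_i$, $i\ge3$, independently with probability $q$. Marked blocks pass through $V$ and unmarked ones through $V'$. By Chebyshev's inequality, for large $d$ at least $m$ blocks are marked with probability at least $1/2$. Condition on this event, and choose $\Delta$ uniformly among the $m$-sets of marked blocks. Then $\Delta$ is a uniform $m$-set, independent of $X$.

Give the decoder the side information $T$ consisting of the marks, the set $\Delta$ and the orbit $H_\Delta X$. Given $T$, the word $X$ is uniform on this orbit and is known outside $B_0\cup B_\Delta$. Hence (5) gives
$$\mathsf H(X|T)\ge m\big(C(V)+\theta\beta/2\big)-\ln2,$$
whereas
$$I(X;Y|T)\le mC(V)+2\beta\ln|\mathcal X| .$$
For large $d$, it follows that $\mathsf H(X|Y,T)\ge m\theta\beta/4+\ln2$. The orbit has at most $|\mathcal X|^{2m\beta}$ elements, so by Fano's inequality the conditional error probability is at least $\theta/(8\ln|\mathcal X|)$. Thus $P_e(Hx)\ge\theta/(16\ln|\mathcal X|)$, a contradiction if $\epsilon_0$ is smaller than this number. ∎

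**Lemma 6.** *For every $L\ge1$ there are $\ell,\epsilon_1>0$ and $d_1$ such that the following holds for every $(d,\beta)$-strip $\Omega$ of $H$ with $d\ge d_1$, provided that $P_e(Hx)\le\epsilon_1$.*

*(a) If $2\beta\ln(1/\alpha)\le\ln d$, then $\ln|Hx_\Omega|\le|\Omega|(\ln(1/\alpha)+5)$.*

*(b) If $\beta\le L\ln d$, then $\ln|Hx_\Omega|\le|\Omega|(C-\ell)$.*

*Proof.* In both cases $\beta\le d$ for large $d$. In Lemma 5, we then have $m\ge qd/3$ and $k+m\le2d$. The bound $\binom{k+m}m\le(e(k+m)/m)^m$ gives
$$\psi\le\ln(1/q)+4.\tag{6}$$
Let $V_*$ be the channel that always outputs $(*,\dots,*)$. It satisfies $C(V_*)=0$ and $W^\beta\ge\alpha^\beta V_*$. Part (a) follows from (3) and (6) with $V=V_*$, $q=\alpha^\beta$ and $\theta=1$.

For (b), choose $\delta\in(0,1)$ with $\delta C\le1$ and
$$2\delta^2/\alpha\le\min\{\delta C/8,\ 1/(2L)\}.$$
Put $\theta=\ell=\delta C/8$, and let $\beta_0$ be a large constant depending on $W$ and $\delta$.

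*Case $\beta\ge\beta_0$.* Define $\widetilde W(y|a)=(1-\delta)W(y|a)+\delta\,\mathbf 1\{y=*\}$. By convexity, $C(\widetilde W)\le(1-\delta)C$. Also,
$$D(\widetilde W_a\|W_a)\le\chi^2(\widetilde W_a\|W_a)\le\delta^2/\alpha,$$
and the single-letter log-likelihood ratios are bounded. By Chebyshev's inequality, for every input word $u$ the set
$$\{y:\widetilde W^\beta(y|u)\le e^{2\delta^2\beta/\alpha}\,W^\beta(y|u)\}$$
has probability at least $1-\delta/4$ under $\widetilde W^\beta(\cdot|u)$. Let $V(\cdot|u)$ be $\widetilde W^\beta(\cdot|u)$ conditioned on this set. Then $W^\beta\ge qV$ with
$$q=\tfrac12e^{-2\delta^2\beta/\alpha}\ge\tfrac12d^{-1/2}.$$

Furthermore, $\widetilde W^\beta$ is a mixture in which $V$ has weight $1-\delta/4$. Revealing the component of the mixture adds at most $\ln2$ to the mutual information, so
$$(1-\delta/4)\,C(V)\le\beta(1-\delta)C+\ln2 .$$
For large $\beta_0$, this yields $C(V)\le\beta(C-\delta C/2)$, and (6) yields $\psi\le\beta\delta C/4$. The right side of (3) is therefore at most $\beta(C-\ell)$.

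*Case $\beta<\beta_0$.* Take $V=V_*$ and $q=\min\{\alpha^{\beta_0},C/4\}$. Now $k$ is bounded, so $\psi\le C/2$ for large $d$. The right side of (3) is at most $C/2+\theta\beta\le\beta(C-\ell)$. ∎

### C. Small Coordinate Orbits

**Lemma 7 (Solvable Subgroup).** *Suppose that the coordinate orbits of $G\le S_n$ have size at most $(\ln n)^{1/4}$ and that $P_e(Gx)\le1/4$. Then $G$ has a solvable subgroup $H$ with $\ln|Hx|\ge\ln|Gx|-o(n)$. The error term depends only on $n$ and $\alpha$.*

The proof is given in Appendix C.

## VII. Proofs of Theorems 1 and 2

We may assume that $C>0$. Both proofs use the following reduction.

Let $G$ have coordinate orbits of size at most $N$, and apply Lemma 4 to obtain $H$ and strips $\Omega_i$ with parameters $(d_i,\beta_i)$. Given a set $\mathcal T$ of strips, let $H_1\le H$ be the subgroup that fixes $x_{\Omega_i}$ for each $i\in\mathcal T$ and fixes every block of the other strips. Let $G'$ act as $H_1$ outside the strips in $\mathcal T$, and trivially on them. Then $G'x=H_1x$, and the coordinate orbits of $G'$ have size at most $4(\ln N)^{10}$. By Lemma 1(a), $P_e(G'x)\le P_e(Gx)$ and
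$$\ln|G'x|\ge\ln|Gx|-\frac{3n}{\ln N}-\sum_{i\in\mathcal T}\ln|Hx_{\Omega_i}|-\sum_{i\notin\mathcal T}d_i\ln d_i.\tag{7}$$

We perform this reduction first with $N=n$ and then with $N=4(\ln n)^{10}$. The resulting coordinate orbits have size $O((\ln\ln n)^{10})$, so Lemma 7 applies for large $n$. In both rounds, the number of blocks in each strip tends to infinity.

### A. Proof of Theorem 1

Suppose that $C_{\rm orb}=C$. Then there is a sequence of 1-orbital codes with rates tending to $C$ and error probabilities tending to zero. We claim that each round of the reduction can be made to preserve these two properties.

Fix $L$ and let $\mathcal T=\{i:\beta_i\le L\ln d_i\}$. Let $u$ be the total size of the strips in $\mathcal T$. Since $\ln|Hx|=nC-o(n)$ and $P_e(Hx)\to0$, Lemmas 1(b) and 6(b) give
$$nC-o(n)\le nC-\ell u .$$
Thus $u=o(n)$, and the first sum in (7) is at most $u\ln|\mathcal X|=o(n)$. The second sum is at most $\sum_id_i\beta_i/L\le n/L$. Letting $L$ tend to infinity slowly enough proves the claim.

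After two rounds and Lemma 7, we have orbits of solvable groups with rates tending to $C$ and error probabilities tending to zero. This contradicts Lemma 3 and Fano's inequality. ∎

### B. Proof of Theorem 2

Take any sequence of 1-orbital codes with error probabilities tending to zero. In each round, let $\mathcal T=\{i:2\beta_i\ln(1/\alpha)\le\ln d_i\}$. By Lemma 6(a), a strip in $\mathcal T$ contributes at most $\ln(1/\alpha)+5$ per coordinate to the sums in (7). Any other strip contributes at most $2\ln(1/\alpha)$ per coordinate.

The two rounds and Lemma 7 therefore reduce the rate by at most $4\ln(1/\alpha)+10+o(1)$. By (G1), the remaining rate is at most $\frac13\ln24<2$. ∎

## VIII. Proofs of Theorems 3 and 4

### A. Proof of Theorem 3

Let $E(R)>E>R>0$. Put $b=\lceil(\ln n)/R\rceil$ and $k=\lfloor n/b\rfloor\le e^{bR}$. Concatenate $k$ distinct words of a length-$b$ code with maximal error probability at most $e^{-bE}$, pad to length $n$, and let $S_k$ permute the $k$ blocks. The rate $(\ln k!)/n$ tends to $R$. Decoding the blocks separately, as in [6], gives error probability at most $ke^{-bE}\to0$.

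For the second bound, the two inputs $(a,b)$ and $(b,a)$ form a symmetric binary-input channel. Cosets of binary linear codes achieve its capacity [12, Ch. 6]. Such a coset is one orbit of the linear code, acting by swaps within pairs of coordinates.

Finally, $E(R)=\infty$ for $R<C_0$, and $C_{ab}>0$ whenever $W_a\ne W_b$. ∎

### B. Proof of Theorem 4

Let $\mathcal C$ be $m$-orbital. Revealing the orbit cannot increase the error probability. By Markov's inequality, at least half of the codewords lie in orbits whose own error probability is at most $2P_e(\mathcal C)$. One of these orbits has size at least $|\mathcal C|/(2m)$, which proves the lower bound.

For the upper bound, put $\Lambda=I(X_1,X_2;Y_1,Y_2|U)$. If $C>0$, the input distribution uses two letters with $W_a\ne W_b$, so $\Lambda>0$. Fix $0<R_1<\Lambda$ and $R_2=2C-\Lambda$, and let $n=2N$.

**Codebook generation.** Draw $\lceil e^{NR_2}\rceil$ words $x(j)$, with i.i.d. symbols from the capacity-achieving distribution. Independently, draw a uniform binary $k\times N$ matrix $\mathsf G$, where $k=\lfloor NR_1/\ln2\rfloor$. For $s\in\mathbb F_2^k$, obtain $x(j,s)$ from $x(j)$ by swapping the pairs of coordinates indexed by the support of $s\mathsf G$.

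**Analysis of the probability of error.** Suppose that $x(j,s)$ is sent. Its symbols are i.i.d., and it is independent of $\mathsf G$. A codeword with $j'\ne j$ is independent of the output. A codeword $x(j,s')$ with $s'\ne s$ differs from $x(j,s)$ by a uniform, independent pattern of swaps. Given the sequence of unordered pairs, it is therefore independent of the output, and its pairs have the conditional law of $(X_1,X_2)$ given $U$. By the packing lemma [15, Ch. 3], joint typicality decoding has vanishing average error, since $R_1<\Lambda$ and $R_1+R_2<2C$.

Fix a good codebook and keep the better half of the indices $j$. Each retained index has conditional error probability below $1/2$ for large $n$. Hence the corresponding orbits are distinct and all have size $2^k$. Their union is a reliable code of rate $(R_1+R_2)/2-o(1)$ with at most $\lceil e^{NR_2}\rceil$ orbits. Letting $R_1\uparrow\Lambda$ gives $\mu\le R_2/2=C-\Lambda/2$. The last assertion follows from Theorem 1 and $\Lambda>0$. ∎

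## IX. Concluding Remarks

We have shown that a single orbit cannot achieve the capacity of a channel with a common output, unless that capacity is zero, and that exponentially many orbits are necessary. Two problems remain. The first is to compute $C_{\rm orb}$ and $\mu$, even for the binary symmetric channel. The second is to treat channels without a common output. Theorem 3 shows that $C_{\rm orb}=C$ whenever $C=C_0$. We conjecture that this is the only case of equality, and Corollary 1 confirms this for binary inputs.

## Appendix A: Proof of Lemma 2

Let $Q$ be the capacity-achieving output distribution, so that $D(W_a\|Q)\le C$ for all $a$. We have
$$I(X;Y)=\sum_i\mathsf E\,D(W_{X_i}\|Q)-D(P_Y\|Q^s).\tag{8}$$
If at least half of the letters $a$ of $u$ satisfy $W_a=Q$, then $I(X;Y)\le sC/2$. This gives both claims for $c_0\le C/2$ and $r\ge6/C$. We assume from now on that fewer than half do.

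Choose $f:\mathcal Y\to[-1,1]$ with mean zero under $Q$, such that $\rho(a)=\sum_yW(y|a)f(y)$ is nonzero whenever $W_a\ne Q$. This only requires avoiding finitely many proper subspaces. Then
$$w:=\frac1s\sum_i\rho(u_i)^2\ge w_0:=\frac12\min_{a:W_a\ne Q}\rho(a)^2>0 .$$
Map each $Y_i$ independently to $Z_i\in\{\pm1\}$ with $\mathsf E[Z_i|Y_i]=f(Y_i)$. Let $P$ be the law of $Z$, and let $P_0$ be the uniform law, which is the image of $Q^s$. By (8) and data processing, $I(X;Y)\le sC-D$, where $D=D(P\|P_0)$.

**Part (a).** Let $\xi=s^{-1/2}\sum_iZ_i$. Given any codeword, $\xi$ has the same mean $\nu$ and variance $1-w$. For $g=(\xi-\nu)^2$, we have
$$\mathsf E_{P_0}g-\mathsf E_Pg=\nu^2+w,\qquad \mathsf E_Pg^2\le7,\qquad\mathsf E_{P_0}g^2\le24+8\nu^4 .$$
The Cauchy–Schwarz inequality and the bound $\sum(\sqrt P-\sqrt{P_0})^2\le D$ give
$$(\nu^2+w)^2\le2(\mathsf E_Pg^2+\mathsf E_{P_0}g^2)D\le62(1+\nu^2)^2D .$$
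Since $w\le1$, it follows that $D\ge w_0^2/62$.

**Part (b).** Put $c_1=(w_0^2/(4e^2))^2$ and fix $J>12/c_1^2$. Suppose that for every $r$ there is an example with $D<3$. All limits below are taken along these examples as $r\to\infty$.

For a cell $B$ at level $j$, put $\xi_B=s_j^{-1/2}\sum_{i\in B}Z_i$. Let $M_j=s/s_j$, and write $\operatorname{avg}$ for the average over the $M_j$ cells. The statistics $\operatorname{avg}\cos(t\xi_B)$ are $\Gamma$-invariant. Their law under $P$ is thus their law under the fixed input $u$, for which the $Z_i$ are independent. Under this input, let $\nu_B$ and $v_B$ be the mean and variance of $\xi_B$, and put
$$a_B=\mathsf E\cos\xi_B,\qquad b_B=\mathsf E\cos2\xi_B,\qquad a=e^{-1/2}.$$

**Step 1: The means agree.** For $t=1,2$, the statistic $\operatorname{avg}\cos(t\xi_B)$ concentrates at its mean under both laws. Under $P_0$, this mean tends to $e^{-t^2/2}$. If the two means stayed apart along a subsequence, $D$ would tend to infinity along it. Hence
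$$\operatorname{avg}a_B\to a,\qquad\operatorname{avg}b_B\to e^{-2}.\tag{9}$$

**Step 2: The variances do not.** Expanding characteristic functions gives, uniformly in $B$,
$$a_B=e^{-v_B/2}\cos\nu_B+o(1),\qquad b_B=e^{-2v_B}\cos2\nu_B+o(1).$$
Eliminating $\nu_B$, we obtain
$$b_B=e^{-2}-(e^{-v_B}-e^{-1})^2+2e^{-v_B}(a_B^2-a^2)+o(1).$$
We have $e^{-v_B}-e^{-1}\ge e^{-1}(1-v_B)\ge0$ and $\operatorname{avg}(1-v_B)=w$. Averaging and using (9) yields
$$e^{-2}w_0^2\le4\operatorname{avg}|a_B-a|+o(1),$$
and so $\operatorname{avg}(a_B-a)^2\ge c_1-o(1)$.

Define
$$S_j=M_j^{-1/2}\sum_B(\cos\xi_B-\mathsf E_{P_0}\cos\xi_B),\qquad\sigma^2=\frac{1+e^{-2}}2-e^{-1}.$$
Then $\operatorname{Var}_{P_0}S_j\to\sigma^2$, whereas
$$\operatorname{Var}_PS_j=\operatorname{avg}\Big(\frac{1+b_B}2-a_B^2\Big)\le\sigma^2-c_1+o(1).\tag{10}$$

**Step 3: The levels are asymptotically independent under $P_0$.** Let $j<j'$ and $t=s_{j'}/s_j$, and let $B\subset B'$ be cells at these two levels. Then $\xi_{B'}=\xi_B/\sqrt t+\zeta$, with $\zeta$ symmetric and independent of $\xi_B$. Consequently,
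$$|\operatorname{Cov}(S_j,S_{j'})|=\sqrt t\,\big|\mathsf E\cos\zeta\cdot\operatorname{Cov}(\cos\xi_B,\cos(\xi_B/\sqrt t))\big|\le t^{-1/2}.$$
Here we used $0\le1-\cos y\le y^2/2$.

The vector $S=(S_1,\dots,S_J)$ is a normalized sum of $M_J\to\infty$ i.i.d. vectors, one for each cell at level $J$. These vectors have bounded fourth moments. Thus $S$ converges in distribution to $N(0,\sigma^2I)$.

Put $\gamma=c_1/2$. The functions $\exp(-\gamma\|\cdot-z\|^2)$ are uniformly bounded and Lipschitz, so
$$\sup_z\mathsf E_{P_0}e^{-\gamma\|S-z\|^2}\to(1+2\gamma\sigma^2)^{-J/2}.$$
Apply the inequality $D\ge\mathsf E_Pg-\ln\mathsf E_{P_0}e^g$ to $g=-\gamma\|S-\mathsf E_PS\|^2$. By (10) and $\ln(1+y)\ge y-y^2/2$,
$$D\ge J\Big(\tfrac12\ln(1+2\gamma\sigma^2)-\gamma(\sigma^2-c_1)\Big)-o(1)\ge\frac{Jc_1^2}4-o(1).$$
This exceeds $3$ for large $r$, a contradiction. ∎

## Appendix B: Proof of Lemma 4

**Step 1: Removing the upper layers.** Call a coordinate orbit *large* if its size exceeds $\lambda^8$. Call it *good* if it has a partition into cells of size at most $\lambda^2$ that the group permutes as an alternating or symmetric group.

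While some large orbit is not good, choose an invariant partition of it into $d\ge2$ cells of size $b$ on which the action is primitive. Replace the group by the kernel of this action, and charge the logarithm of the index equally to the $bd$ points.

- If $b>\lambda^2$, each point pays at most $(\ln d)/\lambda^2$, and its orbit shrinks by a factor of at least $d$. Such charges total at most $1/\lambda$ per point.
- If $b\le\lambda^2$, then $d>\lambda^6$ and the action does not contain $A_d$. By (G2), each point pays at most $1/\lambda$. Its orbit is never large again.

The process ends with a subgroup of index at most $e^{2n/\lambda}$ in which all large orbits are good. Denote them by $O_1,\dots,O_t$, and call the other orbits of this subgroup *small*.

**Step 2: Linking the orbits.** Let $H$ be the subgroup that permutes the cells of every $O_i$ evenly. This costs a further factor of at most $2^t\le e^{n/\lambda}$. Since $H$ contains the commutator subgroup, it acts on the cells of $O_i$ as the full alternating group, of degree greater than $\lambda^6$.

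Put two sets $O_i$ in the same class if these actions have the same kernel. By (G3), the sets in a class have the same number $d$ of cells, and the cells can be numbered so that $H$ acts identically on all of them. Define the $j$th block of the class as the union of their $j$th cells. Again by (G3), $H$ maps onto the direct product of the alternating groups of the classes.

We take as strips the classes with $d\ge4\lambda^8$. In any other class, each $O_i$ has size at most $4\lambda^{10}$. This gives (a), and (b) holds because the cells have size at most $\lambda^2$.

**Step 3: Local 3-cycles.** Fix a prime $p$ with $\lambda^8<p\le2\lambda^8$. Let $\sigma$ be a $p$-cycle of blocks in one strip. Choose $g\in H$ that induces $\sigma$ there and fixes all blocks of the other classes.

Outside the $p$ moved blocks, $g$ preserves every cell and every small orbit. Each of these sets has fewer than $p$ points. Hence $g^{(p-1)!}$ is supported on the $p$ blocks, and by Wilson's theorem it induces $\sigma^{-1}$. So every $p$-cycle of blocks has a lift supported on its own blocks.

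Given distinct indices $i,j,k$, choose $p$-cycles $\sigma,\tau$ whose supports meet only in $i$, with $\sigma(i)=j$ and $\tau(i)=k$. This is possible since $d\ge2p-1$. Let $g,h$ be lifts as above. The intersection $I$ of their supports lies in block $i$. The commutator $ghg^{-1}h^{-1}$ is supported on $I\cup gI\cup hI$, hence on blocks $i,j,k$, and it induces a 3-cycle of these blocks. Its inverse induces the other 3-cycle. ∎

## Appendix C: Proof of Lemma 7

Put $b=\lfloor(\ln n)^{1/4}\rfloor$, and fix the coordinate orbits $O_1,O_2,\dots$ of $G$. Starting from $H=G$, repeat the following step while $H$ is not solvable.

Choose $M$ minimal among the nonsolvable normal subgroups of $H$, and let $M_0$ be its largest solvable normal subgroup. Let $S/M_0$ be a nontrivial Sylow subgroup of $M/M_0$, and let $H_1$ be the normalizer of $S$ in $H$. The group $M/M_0$ has no nontrivial solvable normal subgroup, so $H_1\ne H$. By the Frattini argument, $H=MH_1=H_1M$. Replace $H$ by $H_1$.

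We say that this step *involves* $O_j$ if $M$ acts nontrivially on $O_j$. In that case, the kernel $M_j$ of $M$ on $O_j$ is normal in $H$ and proper in $M$, so $M_j\le M_0$. This has two consequences.

1. $[H:H_1]\le|M/M_0|\le b!$.
2. $H_1^{O_j}\ne H^{O_j}$. Otherwise, every $H$-conjugate of $S$ would have the same restriction to $O_j$ as $S$. All these conjugates lie between $M_j$ and $M$, so they would equal $S$, contradicting $H_1\ne H$.

By the second property, $O_j$ is involved in at most $\log_2(|O_j|!)\le|O_j|\log_2b\le b^2$ steps. We now bound the decrease of $\ln|Hx|$ for three kinds of steps.

*Steps involving at least $b^2$ orbits.* There are at most $(n\log_2b)/b^2$ of these. By the first property, their total cost is $O(n(\ln b)^2/b)=o(n)$.

*Steps in which $M$ fixes $x$.* These cost nothing, since $Hx=H_1Mx=H_1x$.

*The remaining steps.* Suppose that there are $T$ of them. Each supplies an element of $G$ that moves $x$ and is supported on fewer than $b^2$ of the $O_j$, hence on at most $b^3$ points. Each step shares an orbit with at most $b^4$ steps, itself included. We can thus select $t\ge T/b^4$ of these elements with disjoint supports. They generate a direct product $A\le G$, and $Ax$ is a product code with at least two words on each support.

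We may realize the channel by erasing each symbol to $*$ with probability $\alpha$, independently of the input, and using a residual channel otherwise. If one of the $t$ supports is erased completely, the decoder errs with probability at least $1/2$. By Lemma 1(a),
$$\frac14\ge P_e(Ax)\ge\frac12\Big(1-(1-\alpha^{b^3})^t\Big).$$
Hence $t\le\alpha^{-b^3}=n^{o(1)}$, and the total cost $T\ln b!$ of these steps is $n^{o(1)}$.

The process ends with a solvable group, at a total cost of $o(n)$. ∎
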